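\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\FP}{FP}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Torelli}{\mathcal{I}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title{Direct products and the second homology group\\ of the Torelli group}
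\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kassabov--Putman that, in genus $g \geq 3$, finitely
many $\Sp_{2g}(\Z)$-orbits span the second integral homology group of the Torelli group.
It consists of one application of the Hochschild--Serre spectral sequence, with coefficients
in a direct product of group rings, and uses no presentation of the Torelli group.
\end{abstract}

\section{Introduction}
\label{section:introduction}

The homology groups of a normal subgroup $G \lhd \Gamma$ are modules over the group ring of
$Q = \Gamma/G$. If $\Gamma$ has a classifying space with finite skeleta, then they are
subquotients of finitely generated free $\Z[Q]$-modules. Since $\Z[Q]$ is rarely Noetherian,
this does not by itself make them finitely generated. We show that if $Q$ also has such a
classifying space, then the first of them that fails to be finitely generated over $\Z$ is
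still finitely generated over $\Z[Q]$. A theorem of Kassabov--Putman about the Torelli group
is a special case.

\p{Torelli group}
Fix $b \in \{0,1\}$, and write $\Mod_g^b$ for the mapping class group of a compact oriented
surface of genus $g$ with $b$ boundary components. Its action on the first homology of the
surface gives an extension
\begin{equation}
\label{eqn:torelli}
1 \longrightarrow \Torelli_g^b \longrightarrow \Mod_g^b \longrightarrow \Sp_{2g}(\Z) \longrightarrow 1,
\end{equation}
which defines the \emph{Torelli group} $\Torelli_g^b$; see \cite[Chapter 6]{FarbMargalit}.
Conjugation makes each integral homology group $\HH_k(\Torelli_g^b)$ a
$\Z[\Sp_{2g}(\Z)]$-module. Church--Farb \cite{ChurchFarb} conjectured that this module is
finitely generated once $g$ is large. We reprove the following result, which settled the case $k=2$.

\begin{maintheorem}[Kassabov--Putman \cite{KassabovPutman}]
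\label{theorem:torelli}
Let $g \geq 3$ and $b \in \{0,1\}$. Then the $\Z[\Sp_{2g}(\Z)]$-module $\HH_2(\Torelli_g^b)$ is
finitely generated.
\end{maintheorem}

\p{Earlier proofs}
The argument in \cite{KassabovPutman} starts from Putman's infinite presentation of
$\Torelli_g^b$ \cite{PutmanInfinite}. It converts this into a presentation with finitely many
$\Mod_g^b$-orbits of generators and relations. It then passes to homology using the finite
generation of centralizers in $\Mod_g^b$ and a study of modules of type $\FP_n$. None of these
steps is needed here.

More is now known about $\HH_2(\Torelli_g^b)$. Following rational results of Minahan--Putman
\cite{MinahanPutman}, Gaifullin proved that it is a finitely generated abelian group, first for
$g \geq 4$ \cite{GaifullinStable} and then for $g=3$ \cite{GaifullinThree}. Both papers use
Theorem \ref{theorem:torelli} as an input. The first also treats $\HH_k(\Torelli_g^b)$ for
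$k \leq g-2$ by a longer route that avoids it. That route depends on the acyclicity in a range
of the complex of homologous curves and on bounded generation of $\Sp_{2g}(\Z)$, and it does
not reach $\HH_2$ in genus $3$.

\p{Normal subgroups}
A group $K$ has \emph{type $\FP_\infty$} if $\Z$ admits a resolution by finitely generated free
$\Z[K]$-modules. For instance, this holds when a finite-index subgroup of $K$ has a finite
classifying complex \cite[\S VIII.4--5]{BrownBook}. We will prove the following.

\begin{maintheorem}
\label{theorem:extension}
Let $1 \rightarrow G \rightarrow \Gamma \rightarrow Q \rightarrow 1$ be an extension of groups
and let $k \geq 1$. Suppose that
\begin{itemize}
\item $\Gamma$ and $Q$ have type $\FP_\infty$, and
\item the abelian group $\HH_q(G)$ is finitely generated for each $q < k$.
\end{itemize}
Then the $\Z[Q]$-module $\HH_k(G)$ is finitely generated.
\end{maintheorem}

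\p{Application to Torelli}
Theorem \ref{theorem:torelli} is Theorem \ref{theorem:extension} for the extension
\eqref{eqn:torelli} with $k=2$. The hypotheses are three classical results:
\begin{itemize}
\item $\Mod_g^b$ has type $\FP_\infty$ (Harer \cite{Harer}, Ivanov \cite{Ivanov}).
\item $\Sp_{2g}(\Z)$ has type $\FP_\infty$, as does every arithmetic group (Raghunathan
\cite{Raghunathan}, Borel--Serre \cite{BorelSerre}; see \cite[\S VIII.9]{BrownBook}).
\item $\Torelli_g^b$ is finitely generated when $g \geq 3$ (Johnson \cite{Johnson}). Hence
$\HH_1(\Torelli_g^b)$ is a finitely generated abelian group, as is $\HH_0(\Torelli_g^b) = \Z$.
\end{itemize}
The first and third are also used in \cite{KassabovPutman}. The second is our only additional input.

\p{Other applications}
The following consequences of Theorem \ref{theorem:extension} play no role in the proof of
Theorem \ref{theorem:torelli}.
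\begin{itemize}
\item Gaifullin \cite{GaifullinStable} proves that $\HH_q(\Torelli_g^b)$ is a finitely generated
abelian group for $q \leq g-2$. It follows that $\HH_{g-1}(\Torelli_g^b)$ is a finitely generated
$\Z[\Sp_{2g}(\Z)]$-module. In the same way, the result of \cite{GaifullinThree} quoted above implies that
$\HH_3(\Torelli_3^b)$ is a finitely generated $\Z[\Sp_6(\Z)]$-module.
\item The kernel $\IA_n$ of $\Aut(F_n) \rightarrow \GL_n(\Z)$ is finitely generated \cite{Magnus}.
The group $\Out(F_n)$ has type $\FP_\infty$ \cite{CullerVogtmann}, and thus so does $\Aut(F_n)$.
We recover the theorem of Day--Putman \cite{DayPutman} that $\HH_2(\IA_n)$ is a finitely generated
$\Z[\GL_n(\Z)]$-module, though not their explicit generators.
\end{itemize}

\p{Sources of the method}
Detecting finiteness by tensoring with direct products is an idea of Lenzing \cite{Lenzing},
Bieri--Eckmann \cite{BieriEckmann}, and Brown \cite{BrownCriteria}. Combining it with the
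Hochschild--Serre spectral sequence is a standard way to study when the groups in an extension
have type $\FP_n$; see Bieri \cite{Bieri} and Kochloukova--Lima \cite{KochloukovaLima}. Theorem
\ref{theorem:extension} is in this tradition, though we know no reference for it.

The closest argument about the Torelli group is in \cite{GaifullinStable}. There the spectral
sequence of \eqref{eqn:torelli} is combined with the same finiteness theorems for $\Mod_g^b$
and $\Sp_{2g}(\Z)$, using coefficients that are finitely generated over $\Z$. The conclusion is
that certain twisted coinvariants of $\HH_k(\Torelli_g^b)$ are finitely generated, which is weaker
than finite generation of the module. Our change is to take coefficients in a direct product of
copies of $\Z[\Sp_{2g}(\Z)]$.

\p{Outline}
It remains to prove Theorem \ref{theorem:extension}, which we do in \S \ref{section:proof}.
With these coefficients, the rows of the spectral sequence below row $k$ vanish outside their
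first column. This forces $\HH_k(G) \otimes_{\Z[Q]} -$ to commute with direct products of copies
of $\Z[Q]$, and a module with that property is finitely generated.

\section{The homology of a normal subgroup as a module}
\label{section:proof}

We record two elementary lemmas in \S \ref{section:products} and prove Theorem
\ref{theorem:extension} in \S \ref{section:mainproof}. Apart from these lemmas, we use only the universal
coefficient theorem, Shapiro's lemma \cite[III.6.2]{BrownBook}, and the Hochschild--Serre spectral
sequence \cite[VII.6.3]{BrownBook}.

\subsection{Preliminaries on direct products}
\label{section:products}

For a module $M$ and a set $J$, let $M^J$ be the direct product of copies of $M$ indexed by $J$.
An unadorned tensor product is taken over $\Z$ and carries the diagonal group action.
The first lemma is the easy direction of the Bieri--Eckmann criterion.

\begin{lemma}
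\label{lemma:products}
Let $K$ be a group of type $\FP_\infty$ and let $M$ be a $\Z[K]$-module. For every set $J$ and
every $n$, the coordinate projections induce an isomorphism
$\HH_n(K;M^J) \rightarrow \HH_n(K;M)^J$.
\end{lemma}

\begin{proof}
Resolve $\Z$ by finitely generated free right $\Z[K]$-modules $F_\bullet$. The map
\[F_\bullet \otimes_{\Z[K]} M^J \longrightarrow \left(F_\bullet \otimes_{\Z[K]} M\right)^J\]
is an isomorphism of chain complexes, since finite direct sums commute with direct products.
The homology of a product of chain complexes is the product of their homologies.
\end{proof}

The second lemma takes the place of the result of \cite[\S 2.1]{KassabovPutman} that a module
which is finitely generated over $\Z$ inherits type $\FP_n$ from the group.

\begin{lemma}
\label{lemma:vanishing}
Let $Q$ be a group of type $\FP_\infty$ and let $M$ be a $\Z[Q]$-module whose underlying abelian
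group is finitely generated. Then $\HH_p(Q; M \otimes \Z[Q]^J) = 0$ for every set $J$ and every $p \geq 1$.
\end{lemma}

\begin{proof}
The natural map $M \otimes \Z[Q]^J \rightarrow (M \otimes \Z[Q])^J$ is $Q$-equivariant. It is
also bijective. Indeed, both sides are right exact functors of the abelian group $M$, the map is
bijective for $\Z^r$, and $M$ is the cokernel of some homomorphism $\Z^s \rightarrow \Z^r$.

By Lemma \ref{lemma:products}, it therefore suffices to show that
$\HH_p(Q; M \otimes \Z[Q]) = 0$ for $p \geq 1$. The bijection
$m \otimes x \mapsto x^{-1} m \otimes x$, for $m \in M$ and $x \in Q$, turns the diagonal action
on $M \otimes \Z[Q]$ into the action on the second factor alone. So this module is induced from the
trivial subgroup, and Shapiro's lemma gives the vanishing.
\end{proof}

\subsection{From direct products to finite generation}
\label{section:mainproof}

\begin{proof}[Proof of Theorem \ref{theorem:extension}]
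Put $\Lambda = \Z[Q]$ and $V = \HH_k(G)$. Make $V$ a right $\Lambda$-module by setting
$v x = x^{-1} v$ for $x \in Q$. This does not affect whether $V$ is finitely generated, and it
identifies the coinvariants $(V \otimes A)_Q$ with $V \otimes_\Lambda A$ for each left
$\Lambda$-module $A$. Let $J$ be any set, and let $\Gamma$ act on $\Lambda^J$ through $Q$.
We proceed in three claims, of which the last is the theorem.

\begin{claim}
\label{claim:edge}
The inclusion $G \hookrightarrow \Gamma$ induces an isomorphism
$V \otimes_\Lambda \Lambda^J \rightarrow \HH_k(\Gamma;\Lambda^J)$.
\end{claim}

The abelian group $\Lambda^J$ is torsion-free and $G$ acts trivially on it. By the universal
coefficient theorem, $\HH_q(G;\Lambda^J) = \HH_q(G) \otimes \Lambda^J$ as $\Lambda$-modules.
The Hochschild--Serre spectral sequence thus reads
\[E^2_{p,q} = \HH_p\left(Q; \HH_q(G) \otimes \Lambda^J\right) \ \Longrightarrow \ \HH_{p+q}(\Gamma;\Lambda^J).\]
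By Lemma \ref{lemma:vanishing}, we have $E^2_{p,q} = 0$ whenever $p \geq 1$ and $q < k$. This
covers all entries of total degree $k$ other than $E^2_{0,k}$. It also covers the source of each
differential $E^r_{r,k-r+1} \rightarrow E^r_{0,k}$ with $r \geq 2$. Hence the edge map from
$E^2_{0,k} = V \otimes_\Lambda \Lambda^J$ to $\HH_k(\Gamma;\Lambda^J)$ is an isomorphism, and this
is the map in the claim.

\begin{claim}
\label{claim:mu}
The map $\mu\colon V \otimes_\Lambda \Lambda^J \rightarrow V^J$ sending
$v \otimes (\lambda_j)_{j \in J}$ to $(v \lambda_j)_{j \in J}$ is an isomorphism.
\end{claim}

The edge map is natural in the coefficient module, so the coordinate projections
$\Lambda^J \rightarrow \Lambda$ give a commutative square
\[
\begin{CD}
V \otimes_\Lambda \Lambda^J @>{\mu}>> (V \otimes_\Lambda \Lambda)^J = V^J \\
@VVV @VVV \\
\HH_k(\Gamma;\Lambda^J) @>>> \HH_k(\Gamma;\Lambda)^J.
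\end{CD}
\]
The vertical maps are isomorphisms by Claim \ref{claim:edge}, applied to $J$ on the left and to a
one-element set on the right. The bottom map is an isomorphism by Lemma \ref{lemma:products},
since $\Gamma$ has type $\FP_\infty$. So $\mu$ is an isomorphism too.

\begin{claim}
\label{claim:fg}
The $\Lambda$-module $V$ is finitely generated.
\end{claim}

Take $J = V$, and consider the element of $V^J$ whose coordinate at each $v \in J$ is $v$ itself.
By Claim \ref{claim:mu}, it is the image under $\mu$ of a finite sum
$\sum_{i=1}^n v_i \otimes (\lambda_{i,v})_{v \in J}$. Comparing coordinates gives
\[v = v_1 \lambda_{1,v} + \cdots + v_n \lambda_{n,v} \qquad \text{for all } v \in V.\]
Thus $v_1,\ldots,v_n$ generate $V$.
\end{proof}

\begin{remark}
Claim \ref{claim:fg} uses only the surjectivity of $\mu$. By a theorem of Lenzing \cite{Lenzing},
a module $V$ is finitely presented if and only if $\mu$ is bijective for every $J$. So the modules in
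Theorems \ref{theorem:torelli} and \ref{theorem:extension} are in fact finitely presented.
\end{remark}

\end{document}
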